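\documentclass[11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Round}{\textup{\texttt{Round}}}
\newcommand{\Search}{\textup{\texttt{Search}}}
\newcommand{\Trisect}{\textup{\texttt{TRISECT}}}

\begin{document}

\title{Local Computation Algorithms for Knapsack:\\ near-optimal solutions, with optimal query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Local Computation Algorithm (LCA) answers queries about one fixed solution to a large instance, reading little of the input and remembering nothing between queries. Canonne, Li, and Umboh~(2025) gave an LCA for Knapsack that samples items in proportion to their profit. With the total profit normalized to $1$, it obtains profit $\OPT/2-6\eps$ using $(1/\eps)^{O(\log^* n)}$ samples. They asked whether the dependence on $n$ can be removed.

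We remove both this dependence and the factor $1/2$, and determine the optimal query complexity. For every $\alpha\in[1/2,1]$ and all large enough $n$, obtaining profit $\alpha\,\OPT-\eps$ with failure probability $\delta$ takes
\[
\Theta\left(\frac{1}{\eps\,(1-\alpha+\eps)\,\delta^{2}}\right)
\]
queries. For the remaining values of $n$ we determine the complexity up to one logarithmic factor. In particular, profit $\OPT-\eps$ with failure probability $1/n$ takes $\tilde\Theta(\min\{n,\sqrt n/\eps\})$ queries. Our main algorithm repeatedly splits the undecided items into three parts and settles one of them, in such a way that the loss in profit and the probability of inconsistency both form geometric series.
\end{abstract}

\section{Introduction}
When both the input and the output of a problem are very large, a user may want to inspect a few coordinates of a solution without paying for the rest. Local Computation Algorithms (LCAs), introduced by Rubinfeld, Tamir, Vardi, and Xie~\cite{RTVX11}, formalize this task. Each query is handled by a separate run of the algorithm. The runs share only a random seed, and their answers must nevertheless describe a single solution.

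Canonne, Li, and Umboh~\cite{CLU25} studied Knapsack in this model. They proved that an LCA which can only look up items needs $\Omega(n)$ queries for any constant approximation ratio. They therefore allowed \emph{weighted sampling}, as in the work of Ito, Kiyoshima, and Yoshida~\cite{IKY12}: the profits sum to $1$, and each run can draw fresh items with probability equal to their profit. Call a feasible solution \emph{$(\alpha,\eps)$-approximate} if its profit is at least $\alpha\,\OPT-\eps$. Their main result~\cite[Theorem~4.1]{CLU25} is an LCA for a $(1/2,6\eps)$-approximate solution, with failure probability $\eps$ and query complexity $(1/\eps)^{O(\log^*n)}$.

In contrast, the optimal \emph{value} can be estimated to within $\eps$ from $\operatorname{poly}(1/\eps)$ samples~\cite{IKY12}. In this work we show that consistent access to a solution requires neither the factor $1/2$ nor any dependence on $n$, and we determine how many queries it does require.

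\subsection{Our results and contributions}
Throughout, we write
\[
Q=Q(\alpha,\eps):=\frac{1}{\eps\,(1-\alpha+\eps)}\,.
\]
Thus $Q=1/\eps^2$ when $\alpha=1$, and $Q=\Theta(1/\eps)$ for any fixed $\alpha<1$. In the informal statements below, $\alpha\in[1/2,1]$, the parameters $\eps$ and $\delta$ are at most a small constant, and all implied constants are absolute.

\begin{theorem}[Main theorem (Informal; see Theorems~\ref{thm:lb} and~\ref{thm:main})]\label{thm:main:informal}
Given weighted sampling access, there is an LCA for an $(\alpha,\eps)$-approximate Knapsack solution with failure probability $\delta$ and query complexity $O(Q/\delta^2)$. This is optimal up to a constant factor whenever $n\ge Q/\delta^4$.
\end{theorem}

This answers the first open question of~\cite{CLU25}. The guarantee of their theorem has complexity $\Theta(1/\eps^3)$. A $(1,\eps)$-approximation has complexity $\Theta(1/\eps^4)$ at the same failure probability, and $\Theta(1/\eps^2)$ at constant failure probability. Our algorithm runs in time $\operatorname{poly}(1/\eps,1/\delta)$, and needs no normalization of the weights and no bound on their bit length.

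LCAs are often required to fail with probability polynomially small in $n$. In that range, Theorem~\ref{thm:main:informal} gives no sublinear bound, and a different algorithm takes over.

\begin{theorem}[Informal; see Theorems~\ref{thm:lb}, \ref{thm:main} and~\ref{thm:sqrt}]\label{thm:alln:informal}
For every $n$, the optimal query complexity is within a factor $O(\log\frac1{\eps\delta})$ of
\[
\min\left\{\,n,\ \sqrt{nQ},\ Q/\delta^2\,\right\}.
\]
\end{theorem}

Finally, one may want $q$ answers to be correct simultaneously. A union bound would multiply the cost in Theorem~\ref{thm:main:informal} by $q^2$. The true overhead is logarithmic.

\begin{theorem}[Informal; see Theorems~\ref{thm:lb:many} and~\ref{thm:main}]
To answer any $q\ge2$ queries, all correctly with probability $1-\delta$, it suffices to use $O(Q\log q/\delta^2)$ samples per answer. This is optimal up to a constant factor for large enough $n$.
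\end{theorem}

\paragraph{Technical overview.}
The $\log^* n$ in~\cite{CLU25} comes from computing reproducible quantiles of the profit-to-weight ratios, whose domain grows with $n$. We avoid this domain by treating the items of large profit first. A few candidate subsets of these items suffice, and all runs find the same candidates. Each candidate leaves a known residual capacity, which fixes the scale of the ratios that matter. So we can round the ratios to a grid of size $\operatorname{poly}(1/\eps)$.

The optimal bound takes more care. Consider $\alpha=1$. A single consistent decision at accuracy $\eps$ already costs $1/(\eps\delta)^2$ samples, and we must make about $\log(1/\eps)$ decisions within that budget. We keep a sorted list of undecided items, of total profit at most $s$, and in each round either accept its first part or reject its last part. The middle part stays undecided, and absorbs the error in our estimate of the accepted weight. Once that estimate is subtracted from the capacity, later decisions involve only undecided items. Their sampling error with $m$ samples is therefore $O(\sqrt{s/m})$. We allow a round to lose profit about $\eps s^{1/4}$, which makes it inconsistent with probability $O(s^{1/4}/(\eps\sqrt m))$. Since $s$ decreases geometrically, both quantities are summable.

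For the lower bound, one valuable item competes with a random collection of small items, hidden among items of profit zero. Deciding on the valuable item amounts to testing the bias of a coin. The usual lower bound for reproducible coin testing does not apply directly, because different runs see overlapping samples and can use the seed to look up the same items. We instead differentiate, with respect to the bias, the probability that the \emph{majority of three runs} says \textsf{yes}. The sampling noise of one run affects the majority only if the other two disagree, and this gains the required factor of $\delta$.

\subsection{Related Work}
\paragraph{Local Computation Algorithms.}
Most LCAs concern graph problems; see, for instance,~\cite{RTVX11,ARVX12,Gha22}. To our knowledge, the algorithm of~\cite{CLU25} is the only previous LCA for Knapsack. The idea of obtaining consistency from reproducible learning is also theirs.

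\paragraph{Reproducibility.}
Impagliazzo, Lei, Pitassi, and Sorrell~\cite{ILPS22} introduced reproducible (or \emph{replicable}) algorithms, and we use their technique of rounding to a randomly shifted grid. Reproducible medians with better sample complexity are now known~\cite{BGH23,BBE26}. Substituting them into~\cite{CLU25} would leave both a dependence on $n$ and the ratio $1/2$. Our proof of Theorem~\ref{thm:lb:many} adapts the coin lower bound of~\cite{ILPS22,HIK24}. The derivative in the proof of Theorem~\ref{thm:lb} is the one used in fingerprinting arguments~\cite{DSSUV15}, and our treatment of point queries there follows the decision tree bound of O'Donnell and Servedio~\cite{OS07}.

\paragraph{Knapsack.}
Handling large items by dynamic programming and small items greedily goes back to Ibarra and Kim~\cite{IK75}. Finding the large items by weighted sampling is due to~\cite{IKY12}. Kumabe and Yoshida~\cite{KY22} gave an approximation scheme which reads the whole input and is stable under the deletion of a random item. Our candidate family, with one lightest set per profit level, is essentially theirs. They choose a candidate by the exponential mechanism, at the cost of a logarithmic factor; our three-way splitting avoids such a factor.

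\section{Preliminaries}\label{sec:prelim}
An instance $I$ consists of a capacity $K$ and $n$ items with profits $p_i\ge0$ and weights $0\le w_i\le K$, where $\sum_i p_i=1$. We write $p(U)$ and $w(U)$ for sums over a set $U$. The set $U$ is \emph{feasible} if $w(U)\le K$, and $\OPT$ is the largest profit of a feasible set.

An algorithm knows $n$ and $K$, and accesses the items by two kinds of \emph{probes}. A \emph{point query} returns $(p_i,w_i)$ for a chosen $i$. A \emph{weighted sample} returns $(i,p_i,w_i)$ with probability $p_i$. As in~\cite{CLU25}, samples are independent of each other and of the seed, so different runs see different samples.

\begin{definition}[LCA for Knapsack]\label{def:lca}
A \emph{$(t,\delta)$-LCA for $(\alpha,\eps)$-approximate Knapsack} receives a random seed $r$ and an index $i\in[n]$, makes at most $t$ probes, and outputs \textsf{yes} or \textsf{no}. For every instance $I$ there must be $(\alpha,\eps)$-approximate solutions $C(I,r)$, one for each seed, such that for every $i$ the output correctly says whether $i\in C(I,r)$ with probability at least $1-\delta$. The probability is over the seed, the samples, and any private coins. We call $t$ the \emph{query complexity}.

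The LCA \emph{supports $q$ queries} if, for any $i_1,\dots,i_q\in[n]$, not necessarily distinct, $q$ runs on these indices with a common seed are all correct with probability at least $1-\delta$.
\end{definition}

Requiring $C(I,r)$ to be good for every seed is only a convention: on a bad seed we can let $C(I,r)$ be an optimal solution, and count that seed as a failure. For convenience, the seed supplies uniform real numbers, and arithmetic takes unit time.

The \emph{price} of an item of positive profit is $\rho_i=w_i/p_i$. Our algorithms ignore items of profit zero. For a set $U$ of items and $c\ge0$, the fractional optimum is
\begin{equation}\label{eq:dual}
f_U(c):=\max_{x\in[0,1]^U}\Big\{\sum_{i\in U} p_ix_i:\ \sum_{i\in U}\rho_ip_ix_i\le c\Big\}
=\min_{\lambda\ge0}\Big\{\lambda c+\sum_{i\in U}p_i(1-\lambda\rho_i)_+\Big\},
\end{equation}
by linear programming duality. The maximum is attained by the \emph{greedy solution}, which takes items in any order of non-decreasing price, and takes at most one item fractionally. Hence the fractional optimum $F$ of the whole instance satisfies $\OPT\le F\le2\,\OPT$.

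Besides the inequalities of Chebyshev and Bernstein, we use the following form of the Dvoretzky--Kiefer--Wolfowitz inequality.
\begin{theorem}[\cite{Mas90}]\label{thm:dkw}
For $m$ i.i.d.\ real random variables, the supremum distance between the empirical and true distribution functions exceeds $x>0$ with probability at most $2e^{-2mx^2}$. In particular, its expectation is at most $2/\sqrt m$.
\end{theorem}

\section{Impossibility Results}\label{sec:lb}
In this section $\alpha\in[1/2,1]$ and $0<\eps\le1/200$. We set $\gamma=1-\alpha+\eps\in[\eps,1]$, so that $Q=1/(\gamma\eps)$.

\begin{theorem}\label{thm:lb}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $0<\delta\le1/4$, any $(t,\delta)$-LCA for $(\alpha,\eps)$-approximate Knapsack satisfies
$t=\Omega\big(\min\{n,\sqrt{nQ},Q/\delta^2\}\big)$.
\end{theorem}

We first describe the hard instances, assuming that $n\ge BQ$ for a large absolute constant $B$. Let
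\[
\theta_0=\frac{\eps}{8\gamma}+16\eps,\qquad \theta_-=\alpha\theta_0-4\eps,\qquad \theta_+=\frac{\theta_0}{\alpha}+6\eps .
\]
Then $\eps/(16\gamma)\le\theta_-<\theta_0<\theta_+\le\min\{1/2,\,39\eps/\gamma\}$, and $\theta_+-\theta_-\le3\gamma\theta_0+10\eps\le59\eps$. Consequently,
\begin{equation}\label{eq:width}
\frac{\theta_+-\theta_-}{\sqrt{\theta(1-\theta)}}\le\frac{334}{\sqrt Q}\qquad\text{for all }\theta\in[\theta_-,\theta_+].
\end{equation}
Let $K=n$, $J=\lfloor(n-1)/2\rfloor$ and $k=\lfloor\sqrt{nQ}\rfloor$, so that $1/\eps\le Q\le k\le J$. For $\theta\in[\theta_-,\theta_+]$, we draw an instance as follows, stating profits in units of $1/(1+\theta_0)$.
\begin{enumerate}
\item A special item $\star$ has profit $\theta_0$ and weight $K$.
\item There are $J$ \emph{slots}, each holding a main item and a partner. A uniformly random set $X$ of $k$ slots is \emph{occupied}. Each $j\in X$ receives an independent bit $\sigma_j$ of mean $\theta$.
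\item The main item of an occupied slot $j$ has profit $1/k$. Its weight is $1$ if $\sigma_j=1$, and $K$ otherwise. The main item of an empty slot has profit $0$ and weight $K$, as does the leftover item if $n$ is even.
\item The partner of a main item of weight $w$ has profit $0$ and weight $K+1-w$.
\end{enumerate}
The partners keep the total weight fixed, so our bounds also hold when the weights are normalized as in~\cite{CLU25}. We may assume that probing either item of a slot reveals whether the slot is occupied and, if so, its bit.

\begin{lemma}\label{lem:forced}
If $\theta=\theta_-$, then with probability at least $1-39Q/k$ every $(\alpha,\eps)$-approximate solution contains $\star$. If $\theta=\theta_+$, then with at least this probability none does.
\end{lemma}
\begin{proof}
Let $y=\frac1k\sum_{j\in X}\sigma_j$. By Chebyshev's inequality, $|y-\theta|\le\eps$ except with probability $\theta/(k\eps^2)\le39Q/k$. In our units the permitted additive error is at most $2\eps$. The only feasible set containing $\star$ is $\{\star\}$, and the best feasible set avoiding $\star$ has profit $\max\{y,1/k\}$. If $y\le\theta_-+\eps$, the latter profit is at most $\alpha\theta_0-3\eps$, which is too small. If $y\ge\theta_+-\eps$, then $\alpha y-2\eps>\theta_0$, so the profit of $\{\star\}$ is too small.
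\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
First let $n\ge BQ$, and suppose that $t\le c\sqrt{nQ}$ for a small absolute constant $c$. We show that $t=\Omega(Q/\delta^2)$.

Run the LCA three times on the query $\star$, with a common seed $r$ and a common random instance $I$. Let $M\in\{0,1\}$ indicate that the majority says \textsf{yes}, and let $G(\theta)=\E[M]$, a polynomial in $\theta$. By Markov's inequality the majority errs with probability at most $3\delta/2\le3/8$. So, by Lemma~\ref{lem:forced} and for $B$ large enough,
\begin{equation}\label{eq:jump}
G(\theta_-)-G(\theta_+)\ge 1/4-78Q/k\ge1/8 .
\end{equation}

We now bound $G'$. Draw $t$ sample indices for each run in advance; they depend on $X$ but not on $\sigma$. Let $R_a\subseteq X$ be the set of slots drawn for run $a$, and let $R=R_1\cup R_2\cup R_3$. Let $P$ be the set of slots of $X\setminus R$ reached by point queries. Write $x_j=\sigma_j-\theta$ and $x(Y)=\sum_{j\in Y}x_j$. Differentiating the law of $\sigma$ gives the first equality in
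\begin{equation}\label{eq:score}
\theta(1-\theta)G'(\theta)=\E[M\,x(X)]=\E[M\,x(R)]+\E[M\,x(P)] .
\end{equation}
The second holds because, with all other randomness fixed, $M\cdot\mathbf 1[j\notin R\cup P]$ does not depend on $\sigma_j$.

\emph{Point queries.} Reveal all the samples, and then carry out the point queries one at a time. At each moment the undiscovered occupied slots are uniformly distributed among the untouched slots. Hence $\E|P|\le3tk/(J-6t)\le9cQ$. Each discovery reveals a fresh bit, so $x(P)$ is the final value of a martingale and $\E[x(P)^2]=\theta(1-\theta)\E|P|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:point}
|\E[M\,x(P)]|\le3\sqrt{cQ\,\theta(1-\theta)} .
\end{equation}

\emph{Samples.} Condition on $I$ and $r$, so that the three runs are independent. A given occupied slot lies in $R_a$ with a probability $\pi_1\le t/k$ that depends on neither $I$ nor $r$. It lies in $R$ with probability $\pi=1-(1-\pi_1)^3\le1/2$. By telescoping,
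\[
x(R)-\pi\,x(X)=Z_1+Z_2+Z_3,\qquad
Z_a:=(1-\pi_1)^{3-a}\sum_{j\in X\setminus\bigcup_{b<a}R_b}x_j\big(\mathbf 1[j\in R_a]-\pi_1\big).
\]
Fix $a$, and condition further on the other two runs. Then $Z_a$ has mean zero. Any two of the indicators $\mathbf 1[j\in R_a]$ have the same covariance $-\chi$, where $0\le\chi\le\pi_1^2$. So, for any coefficients $z_j$,
\[
\operatorname{Var}\Big(\sum_j z_j\mathbf 1[j\in R_a]\Big)=(\pi_1-\pi_1^2+\chi)\sum_jz_j^2-\chi\Big(\sum_jz_j\Big)^2\le\pi_1\sum_jz_j^2 .
\]
Thus $Z_a$ has conditional variance at most $tH$, where $H=\frac1k\sum_{j\in X}x_j^2$ depends only on $I$.

If the other two runs agree, then $M$ is determined and $MZ_a$ has conditional mean zero. Otherwise its conditional mean is at most $\sqrt{tH}$ in absolute value. For every fixed $I$, two runs disagree with probability at most $2\delta$, averaged over the seed. Since $\E[H]=\theta(1-\theta)$, we obtain
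\begin{equation}\label{eq:samples}
\big|\E[M\,x(R)]-\pi\,\E[M\,x(X)]\big|\le6\delta\,\E\sqrt{tH}\le6\delta\sqrt{t\,\theta(1-\theta)} .
\end{equation}

Combining \eqref{eq:score}, \eqref{eq:point} and \eqref{eq:samples} gives
\[
\tfrac12|G'(\theta)|\le(1-\pi)|G'(\theta)|\le\frac{6\delta\sqrt t+3\sqrt{cQ}}{\sqrt{\theta(1-\theta)}} .
\]
We integrate over $[\theta_-,\theta_+]$ and use \eqref{eq:width} and \eqref{eq:jump} to get $1/16\le334\,(6\delta\sqrt{t/Q}+3\sqrt c)$. For $c$ small enough this forces $t=\Omega(Q/\delta^2)$.

It remains to treat $n_0\le n<BQ$, where $n_0=200^2B$. By continuity there is an $\eps'\in[\eps,1/200]$ with $Q(\alpha,\eps')=n/B$. The algorithm is also an LCA for $(\alpha,\eps')$-approximate Knapsack, so the first case gives $t=\Omega(n)$.
\end{proof}

The same instances show that supporting many queries has a cost.

\begin{theorem}\label{thm:lb:many}
Let $q\ge2$ and $0<\delta\le1/20$, and let $n$ be large enough in terms of $q,\eps,\delta$. Any $(t,\delta)$-LCA for $(\alpha,\eps)$-approximate Knapsack that supports $q$ queries satisfies $t=\Omega(Q\log q/\delta^2)$.
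\end{theorem}
\begin{proof}
We may assume $t\le Q\ln q/\delta^2$. Define a \emph{simulated run} on the query $\star$ as follows. Its $t$ samples are drawn in advance. Each is $\star$ with probability $\theta_0/(1+\theta_0)$, and is otherwise the main item of a uniformly random slot, reported as occupied with a fresh bit of mean $\theta$. Point queries are answered according to these samples, with all other slots reported as empty. (If a slot is drawn twice, the run outputs \textsf{no}.) Let $g_r(\theta)$ be the probability that this run says \textsf{yes} with seed $r$.

For any $r$ and $\theta$, we can couple $q$ true runs on a common random instance with $q$ independent simulated runs. The coupling fails only if two samples hit the same slot, or a run makes a point query to an occupied slot outside its own samples. This has probability $O((qt)^2/k+qtk/n)=o(1)$ as $n\to\infty$.

By Lemma~\ref{lem:forced} and Markov's inequality, $g_r(\theta_-)>1/2>g_r(\theta_+)$ with probability at least $1-4\delta-o(1)\ge1/2$ over $r$. For such a seed, continuity gives $\theta_r\in[\theta_-,\theta_+]$ with $g_r(\theta_r)=1/2$. A simulated run depends on $\theta$ only through $t$ independent bits. The data processing inequality for relative entropy therefore gives
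\[
\frac12\ln\frac1{4g_r(\theta)(1-g_r(\theta))}\le t\cdot\mathrm{KL}\big(\mathrm{Ber}(\theta_r)\,\|\,\mathrm{Ber}(\theta)\big)\le\frac{t(\theta-\theta_r)^2}{\theta(1-\theta)} .
\]
Let $\xi=\min\{1,\frac1{500}\sqrt{Q\ln q/t}\}$, and draw $\theta$ uniformly from $[\theta_-,\theta_+]$. With probability at least $\xi$ we have $|\theta-\theta_r|\le\xi(\theta_+-\theta_-)$. By \eqref{eq:width}, the right-hand side above is then at most $\frac12\ln q$, so two simulated runs disagree with probability at least $1/(2q)$. Among $\lfloor q/2\rfloor\ge q/3$ disjoint pairs of runs, some pair disagrees with probability at least $1-e^{-1/6}>1/7$. Hence $\delta+o(1)\ge\xi/14$. For large $n$ this gives $\xi\le15\delta<1$, and the theorem follows.
\end{proof}

\section{Algorithmic Results: Optimal LCAs given Weighted Sampling Access}\label{sec:ub}
In this section $\gamma$ is a free parameter, and $\gamma,\eps,\delta\in(0,1]$.

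\begin{theorem}\label{thm:main}
For every $q\ge1$ there is a $(t,\delta)$-LCA for $(1-\gamma,\eps)$-approximate Knapsack that supports $q$ queries, with
\[
t=O\left(\frac{\log(2q)}{\gamma\,\eps\,\delta^2}\right).
\]
It makes a single point query, to the queried item, and runs in time polynomial in this bound.
\end{theorem}

\begin{theorem}\label{thm:sqrt}
There is a $(t,\delta)$-LCA for $(1-\gamma,\eps)$-approximate Knapsack with $t=O\big(\sqrt{n/(\gamma\eps)}\,\log(2n/\delta)\big)$.
\end{theorem}

Since $\OPT\le1$, a $(1-\gamma,\eps/2)$-approximate solution with $\gamma=(1-\alpha+\eps)/2$ is $(\alpha,\eps)$-approximate. This gives the upper bounds stated in the introduction. For Theorem~\ref{thm:alln:informal}, note also that $n$ point queries always suffice, and that $\sqrt{nQ}\le Q/\delta^2$ implies $\log(2n/\delta)=O(\log\frac1{\eps\delta})$.

In both proofs it is enough to obtain profit $\OPT-O(\gamma\,\OPT+\eps)$ and failure probability $O(\delta)$, as we can then scale the parameters by constants. For the same reason, we assume that $\delta\le1/4$ and that $N:=1/\gamma$ is an integer with $N\ge2$.

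\subsection{General Idea of the Algorithm}
We describe one procedure and execute it in two ways. The \emph{ideal run} knows the instance and uses exact values. Its output depends only on $I$ and $r$, and will be our solution $C(I,r)$. A \emph{real run} draws
\[
m:=\lceil1/(\gamma\eps\delta^2)\rceil
\]
weighted samples once, and replaces each unknown value by an estimate from these samples. It represents a set of items by a rule that decides membership from $(i,p_i,w_i)$. Each unknown value is rounded to a randomly shifted grid before it is used. We will show that with probability $1-O(\delta)$ all the rounded values agree, so that the real run recovers the entire rule describing $C(I,r)$.

\subsection{Reproducible Rounding and Search}
The seed contains independent uniform offsets $u_1,u_2,\ldots\in[0,1)$. The $j$-th call to $\Round(z,\Delta)$ returns the least element of $\Delta\cdot(u_j+\mathbb Z)$ that is at least $z$. The result lies in $[z,z+\Delta)$, and
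\begin{equation}\label{eq:round}
\Pr_{u_j}\big[\Round(z,\Delta)\ne\Round(\hat z,\Delta)\big]\le|\hat z-z|/\Delta .
\end{equation}
If $\hat z$ is the estimate of $z$, we call $\E|\hat z-z|/\Delta$ the \emph{risk} of the call. We also set $\Round(0,0)=0$; this case will arise only when $z=\hat z=0$, and has risk zero.

Let $\hat p_i$ be the fraction of the samples equal to $i$. Estimates, marked with a hat, are obtained by replacing $p_i$ by $\hat p_i$ and keeping the prices fixed. In particular, $\hat w_i=\rho_i\hat p_i$.

\begin{lemma}\label{lem:est}
Let $U$ be a fixed set of items with $p(U)\le s$.
\begin{enumerate}
\item[(a)] $\E|\hat p(U)-p(U)|\le\sqrt{s/m}$, and $\E\big|\sqrt{\hat p(U)}-\sqrt{p(U)}\big|\le1/\sqrt m$.
\item[(b)] If all prices in $U$ are at most $\rho$, then $\E|\hat w(U)-w(U)|\le\rho\sqrt{s/m}$.
\item[(c)] $\E\sup_{c\ge0}|\hat f_U(c)-f_U(c)|\le3\sqrt{s/m}$.
\item[(d)] $\E\big|\sqrt{\hat F}-\sqrt F\big|\le6/\sqrt m$.
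\end{enumerate}
Parts (a)--(c) hold for arbitrary non-negative weights, whether or not they are bounded by $K$.
\end{lemma}
\begin{proof}
The variance of $\hat p(U)$ is at most $p(U)/m$, and that of $\hat w(U)$ is at most $\rho^2p(U)/m$. Together with the inequality $|\sqrt a-\sqrt b|\le|a-b|/\sqrt b$ for $b>0$, this gives (a) and (b).

For (c), let $Z$ be the maximum of $|\hat p(P)-p(P)|$ over the sets $P=\{i\in U:\rho_i\le y\}$, $y\in\mathbb R$. Since $(1-\lambda\rho_i)_+=\int_0^1\mathbf 1[\lambda\rho_i\le y]\,dy$, replacing $p$ by $\hat p$ changes the dual objective in~\eqref{eq:dual} by at most $Z$, for all $\lambda$ and $c$. Suppose that $m'$ of the samples fall in $U$. Applying Theorem~\ref{thm:dkw} to their prices gives $\E[Z\mid m']\le2\sqrt{m'}/m+|m'/m-p(U)|$. Taking expectations, $\E Z\le3\sqrt{s/m}$.

For (d), let $\lambda$ attain the minimum in~\eqref{eq:dual} for $F$. Then $\hat F-F\le\sum_i(\hat p_i-p_i)(1-\lambda\rho_i)_+$, and the right-hand side has mean zero and variance at most $F/m$. In the other direction, let $U$ be the support of the greedy solution for $F$. Then $p(U)\le F+\max_ip_i\le2F$ and $F-\hat F\le f_U(K)-\hat f_U(K)$. By (c), $\E|\hat F-F|\le(1+3\sqrt2)\sqrt{F/m}$. Dividing by $\sqrt F$ gives the claim.
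\end{proof}

We also need a coarse binary search. For a list $B_1,\dots,B_R$ of disjoint sets, write $B_{\le j}=B_1\cup\dots\cup B_j$. Given a target $y>0$, the procedure $\Search(B_1,\dots,B_R;y)$ starts with $a=0$ and $b=R$. While $b-a>1$, it lets $j=\lfloor(a+b)/2\rfloor$ and tests whether
\[
\Round\Big(\sqrt{p(B_{\le j})},\ \tfrac1{25}\sqrt y\Big)\ge\tfrac{26}{25}\sqrt y .
\]
If so it sets $b=j$, and otherwise it sets $a=j$. Finally it returns $b$.

\begin{lemma}\label{lem:search}
Let $R\ge1$. In the ideal run, $\Search$ returns $b\in[R]$ such that $p(B_{\le b-1})\le1.1y$, and either $b=R$ or $p(B_{\le b})\ge y$. The total risk of its calls is at most $25\lceil\log_2R\rceil/\sqrt{ym}$.
\end{lemma}
\begin{proof}
A successful test implies $p(B_{\le j})\ge y$, and a failed one implies $p(B_{\le j})\le(26/25)^2y\le1.1y$. There are at most $\lceil\log_2R\rceil$ tests, each of risk at most $25/\sqrt{ym}$ by Lemma~\ref{lem:est}(a).
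\end{proof}

\subsection{Reducing to a Short List of Cells}\label{sec:prep}
The procedure begins with four preparatory steps. Statements in this subsection concern the ideal run unless a real run is mentioned.

\paragraph{Step 1: the scale.} Set
\[
v=\Round(\sqrt F,\sqrt\eps)^2+\eps/\gamma,\qquad d=\gamma v,\qquad \eta=\delta\sqrt\gamma\,d .
\]
Since $F+\eps/\gamma\le v\le2F+2\eps+\eps/\gamma$, we have
\begin{equation}\label{eq:scale}
\OPT\le F\le v,\qquad d\le4\gamma\,\OPT+3\eps,\qquad \frac1{\sqrt{vm}}\le\gamma\delta .
\end{equation}
Our aim is to lose profit $O(d)$.

\paragraph{Step 2: candidate sets.} An item is \emph{large} if $p_i>\eta$, and \emph{small} if $0<p_i\le\eta$. For a large item, let $\bar p_i\ge(1-\gamma)p_i$ be $p_i$ rounded down to a multiple of $\gamma\eta$. For $j=0,\dots,N$, consider the feasible sets $T$ of large items with $\bar p(T)\ge jd$. If there are any, let $T_j$ be the one of least weight, breaking ties by the least value of $\sum_{i\in T}2^i$. Let $\cT$ be the family of these sets; it contains $T_0=\emptyset$. A real run applies the same definition to the large items in its sample, whose true profits and weights it knows.

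\begin{lemma}\label{lem:large}
Except with probability $\delta$, the sample contains every item of every $T\in\cT$. In that case, a real run with the same value of $v$ computes the same family $\cT$.
\end{lemma}
\begin{proof}
The sets in $\cT$ contain at most $(N+1)v/\eta\le2\gamma^{-5/2}\delta^{-1}$ items in total. By \eqref{eq:scale}, $m\eta\ge y:=\gamma^{-1/2}\delta^{-1}$. So one of these items is missed with probability at most $2\delta^4y^5e^{-y}\le43\delta^4\le\delta$. If $T_j$ is contained in the sample, it is also the minimizer among subsets of the sample. If $T_j$ does not exist, no subset of the sample qualifies either.
\end{proof}

\paragraph{Step 3: rounding prices.} Consider the grid
\[
\big\{\,j\gamma\,(K-w(T))/v\ :\ T\in\cT,\ j=0,1,\dots,N^2\,\big\},
\]
which has $R=O(N^3)$ points. Discard the small items whose price exceeds every grid point, and let $S$ be the set of remaining small items. For $i\in S$, round $\rho_i$ up to the nearest grid point $\bar\rho_i$, and let $\bar w_i=\bar\rho_ip_i\ge w_i$. \emph{For $U\subseteq S$, the function $f_U$ will always use the rounded prices.} For $0\le c\le K$, define
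\[
V(U,c)=\max\big\{p(T)+f_U(c-w(T)):T\in\cT,\ w(T)\le c\big\}.
\]
The estimate $\hat V$ replaces $f_U$ by $\hat f_U$, and keeps the known values $p(T)$ and $w(T)$.

\begin{lemma}\label{lem:grid}
$V(S,K)\ge\OPT-4d$.
\end{lemma}
\begin{proof}
Split an optimal solution into its large items $T^*$ and its small items $S^*$. For $j=\lfloor\bar p(T^*)/d\rfloor\le N$, the set $T=T_j$ exists. It satisfies $w(T)\le w(T^*)$ and $p(T)\ge(1-\gamma)p(T^*)-d\ge p(T^*)-2d$. Let $c=K-w(T)$, so that $w(S^*)\le c$.

The items of $S^*$ with price above $c/d$ have total profit at most $d$; remove them. The grid points associated with $T$ cover $[0,c/d]$ with spacing $\gamma c/v$. So the remaining items lie in $S$, and their rounded weight is at most $c+\gamma c\,p(S^*)/v\le(1+\gamma)c$. Taking a $1/(1+\gamma)$ fraction of each loses at most $\gamma v=d$ more. Hence $f_S(c)\ge p(S^*)-2d$.
\end{proof}

\paragraph{Step 4: cells.} Partition $S$ into classes $S_1,\dots,S_R$, one for each grid point in increasing order; some may be empty. We keep a part of $S$ of profit $O(v)$ and cut it into pieces of profit $O(d)$. Set
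\[
b=\Search(S_1,\dots,S_R;v),\qquad \mu=\Round\big(\sqrt{p(S_b)},\sqrt v\big)^2,\qquad \kappa_b=\frac{9v}{\max\{9v,\mu\}},
\]
and $\kappa_a=1$ for $a<b$. The seed supplies values $h(1),\dots,h(n)$ that are uniform in $[0,1)$, four-wise independent, and independent of the offsets. For $a\in[b]$ and $j\in[9N]$, the \emph{cell} $(a,j)$ is
\[
\Big\{i\in S_a:\ \frac{(j-1)\kappa_a}{9N}\le h(i)<\frac{j\kappa_a}{9N}\Big\},
\]
and its price is the $a$-th grid point. Let $U_0$ be the list of these $O(N^4)$ cells in lexicographic order. We use the same symbol for a list of cells and for its union. Call the seed \emph{good} if every cell has profit at most $2d$, and
\[
p(U_0)\le12v,\qquad V(U_0,K)=V(S,K).
\]

\begin{lemma}\label{lem:cells}
The seed is good with probability $1-O(\delta)$.
\end{lemma}
\begin{proof}
Fix the offsets, so that only $h$ is random. We have $\kappa_bp(S_b)\le9v$ and, by Lemma~\ref{lem:search}, $p(S_{\le b-1})\le1.1v$. So each cell has expected profit $\nu\le d$, and these expectations sum to at most $10.1v$. As small items have profit at most $\eta\le d$, the fourth central moment of the profit of a cell is at most $\eta^3\nu+3\eta^2\nu^2\le4\eta^2d\nu$. By Markov's inequality and a union bound, some cell has profit above $2d$ with probability at most $41\eta^2v/d^3=41\delta^2$.

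The variance of $p(U_0\cap S_b)$ is at most $9v\eta$. So this profit is within $v$ of its mean $\kappa_bp(S_b)$, except with probability $9\eta/v\le9\delta$. Assume that it is. Then $p(U_0)\le12v$.

We claim that $U_0=S$ or $p(U_0)\ge v$. If $\kappa_b=1$, this follows from Lemma~\ref{lem:search}. If $\kappa_b<1$, then $\mu>9v$, so $\sqrt{p(S_b)}\ge\sqrt\mu-\sqrt v\ge\frac23\sqrt\mu$. Thus $\kappa_bp(S_b)\ge4v$, and $p(U_0)\ge3v$.

Finally, $U_0$ is an initial segment of $S$ in some order of non-decreasing rounded price. For $c\le K$, the greedy solution in this order has profit $f_S(c)\le F\le v$. By the claim it uses only items of $U_0$. Hence $f_{U_0}(c)=f_S(c)$ for all $c\le K$, and $V(U_0,K)=V(S,K)$.
\end{proof}

\subsection{From Cells to our Knapsack LCA}
The procedure ends with Algorithm~\ref{alg:trisect}, which maintains a list $U$ of undecided cells, a set $A$ of accepted items, and a remaining capacity $c$. On query $i$, the LCA carries out a real run of Steps~1--4 and of Algorithm~\ref{alg:trisect}. It then looks up $(p_i,w_i)$, and answers \textsf{yes} exactly when $i$ belongs to the final set $T$ or to an accepted cell.

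\begin{algorithm}[htbp]
\caption{$\Trisect$}\label{alg:trisect}
\begin{algorithmic}[1]
\Require $v$, $d$, $\cT$ and $U_0$ from Steps 1--4
\State $U\gets U_0$, \ $A\gets\emptyset$, \ $c\gets K$, \ $s\gets12v$
\While{$s\ge20d$}
  \State $\Delta\gets d\,(s/v)^{1/4}$
  \State $D\gets$ the first $\Search(U;s/4)$ cells of $U$
  \State $M\gets$ the first $\Search(U\setminus D;s/4)$ cells of $U\setminus D$
  \State $E\gets$ the remaining cells of $U$
  \If{the list $E$ has at least one cell}
    \State $W\gets\Round(\bar w(D),\rho\Delta)$, where $\rho$ is the price of the last cell of $D$\label{line:weight}
    \If{$W\le c$ and $\Round\big(p(D)+V(M\cup E,c-W)-V(D\cup M,c),\,\Delta\big)>0$}\label{line:compare}
      \State $A\gets A\cup D$, \ $c\gets c-W$, \ $U\gets M\cup E$ \Comment{accept $D$}
    \Else
      \State $U\gets D\cup M$ \Comment{reject $E$}
    \EndIf
  \EndIf
  \State $s\gets3s/4$
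\EndWhile
\State $T\gets$ the first set of largest profit among those in $\cT$ of weight at most $c$
\State \Return $C=T\cup A$
\end{algorithmic}
\end{algorithm}

On line~\ref{line:compare}, the second condition is evaluated only if $W\le c$. We show in turn that the output of the ideal run is feasible, that it is nearly optimal, and that real runs reproduce it.

\begin{lemma}[Feasibility]\label{lem:feasible}
The output $C$ of the ideal run satisfies $w(C)\le K$.
\end{lemma}
\begin{proof}
Whenever $D$ is accepted, $w(D)\le\bar w(D)\le W\le c$. So $c\ge0$ and $w(A)+c\le K$ throughout. The final set $T$ exists because $\emptyset\in\cT$, and it has weight at most $c$.
\end{proof}

The next two proofs both use the bound
\begin{equation}\label{eq:geom}
\sum_{\text{rounds}}(s/v)^{1/4}\le\frac{12^{1/4}}{1-(3/4)^{1/4}}\le27 .
\end{equation}

\begin{lemma}[Approximation]\label{lem:approx}
For a good seed, the ideal run has $p(U)\le s$ at the start and at the end of every round, and its output satisfies $p(C)\ge\OPT-51d$.
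\end{lemma}
\begin{proof}
Initially $p(U)\le12v=s$. Consider a round that starts with $p(U)\le s$. By Lemma~\ref{lem:search}, each of $D$ and $M$ has profit at most $1.1s/4+2d\le3s/8$. So $p(D\cup M)\le3s/4$. If $E$ has a cell, neither search returned the end of its list, so $p(D),p(M)\ge s/4$ and $p(M\cup E)\le3s/4$. This proves the first assertion.

Next we show that a round decreases $p(A)+V(U,c)$ by at most $\Delta$. We may assume that $E$ has a cell. Let
\[
V_0=V(D\cup M,c),\qquad V_1=p(D)+V(M\cup E,c-W),
\]
with $V_1=-\infty$ if $W>c$. We claim that
\begin{equation}\label{eq:split}
V(U,c)\le\max\{V_0,\ V_1+\Delta\}.
\end{equation}
Let $T$ attain $V(U,c)$, and take the greedy solution for $f_U(c-w(T))$ in the order of the cells. If it uses no item of $E$, then $V(U,c)\le V_0$. Otherwise it contains all of $D\cup M$. Note that $\Delta\le2d\le s/4\le p(M)$. Delete $D$, and delete a $\Delta/p(M)$ fraction of each item of $M$. All rounded prices in $M$ are at least $\rho$, so the rounded weight drops by at least $\bar w(D)+\rho\Delta\ge W$. What remains is a fractional solution on $M\cup E$ of rounded weight at most $c-W-w(T)$. In particular this number is non-negative, and $V_1\ge V(U,c)-\Delta$. This proves~\eqref{eq:split}.

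If the round accepts $D$, then $V_1-V_0>-\Delta$, and \eqref{eq:split} gives $V_1\ge V(U,c)-\Delta$. If it rejects $E$, then $V_1\le V_0$, and \eqref{eq:split} gives $V_0\ge V(U,c)-\Delta$. In both cases the decrease is at most $\Delta$.

By \eqref{eq:geom}, the total decrease is at most $27d$. At the end $p(U)\le s<20d$, so $V(U,c)\le p(T)+20d$ for the final set $T$. With Lemma~\ref{lem:grid}, we get $p(C)\ge V(U_0,K)-47d\ge\OPT-51d$.
\end{proof}

\begin{lemma}[Consistency]\label{lem:consistent}
With probability $1-O(\delta)$, the seed is good and a real run outputs the same set $C$ as the ideal run.
\end{lemma}
\begin{proof}
Let $\Round(z_j,\Delta_j)$ be the $j$-th call of the ideal run. Let $\hat z_j$ be the estimate of $z_j$ computed from the sample, using the sets and parameters of the \emph{ideal} run. Say that the call \emph{fails} if $z_j$ and $\hat z_j$ round differently under the offset $u_j$. If the event of Lemma~\ref{lem:large} holds and no call fails, then by induction the real run takes the same steps as the ideal run.

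Once $h$ and $u_1,\dots,u_{j-1}$ are fixed, so are $\Delta_j$ and the sets and parameters that define $z_j$. The sample and $u_j$ remain independent, with their original distributions. So by~\eqref{eq:round}, the conditional probability that call $j$ fails is at most its risk, even though all calls share one sample. Moreover, whether the seed is good is determined by $h$ and the offsets used before Algorithm~\ref{alg:trisect}. By Lemmas~\ref{lem:large} and~\ref{lem:cells}, it thus suffices to bound by $O(\delta)$ the total risk of Steps~1--4 for every seed, and that of Algorithm~\ref{alg:trisect} for every good seed. There are three kinds of calls.
\begin{enumerate}
\item The calls defining $v$ and $\mu$ have total risk at most $6/\sqrt{\eps m}+1/\sqrt{vm}\le7\delta$, by Lemma~\ref{lem:est}(d) and~(a).
\item Every search is over $O(N^4)$ sets. One has target $v\ge d$. The others come in pairs, with targets $s/4\ge5d$ that decrease geometrically. By Lemma~\ref{lem:search} and~\eqref{eq:scale}, their total risk is
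\[
O\Big(\frac{\log N}{\sqrt{dm}}\Big)=O\Big(\frac{\delta\log N}{\sqrt N}\Big)=O(\delta).
\]
\item In each round, $D$, $M$ and $E$ are subsets of $U$, and $p(U)\le s$. By Lemma~\ref{lem:est}(b), line~\ref{line:weight} has risk at most $\sqrt{s/m}/\Delta$. For any $U'$ and $c'$ we have $|\hat V(U',c')-V(U',c')|\le\sup_{x\ge0}|\hat f_{U'}(x)-f_{U'}(x)|$. So, by Lemma~\ref{lem:est}(a) and~(c), line~\ref{line:compare} has risk at most $7\sqrt{s/m}/\Delta$. Together these risks are at most
\[
\frac{8\sqrt{s/m}}{\Delta}=\frac{8\,(s/v)^{1/4}}{\gamma\sqrt{vm}}\le8\delta\,(s/v)^{1/4}.
\]
By \eqref{eq:geom}, their sum over all rounds is at most $216\delta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C(I,r)$ be the output of the ideal run if the seed is good, and a fixed optimal solution otherwise. By Lemmas~\ref{lem:feasible} and~\ref{lem:approx} and by~\eqref{eq:scale}, it is feasible and has profit $\OPT-O(\gamma\,\OPT+\eps)$. Lemma~\ref{lem:consistent} then proves the case $q=1$, with $m+1$ probes.

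For general $q$, each run draws $\ell=\lceil\log_2q\rceil+4$ independent batches of $m$ samples. In Step~2 it uses the large items from all batches. For every estimate it uses a median of the $\ell$ estimates from the individual batches. The ideal run is unchanged. By Lemma~\ref{lem:large}, some run misses an item of $\bigcup\cT$ with probability at most $q\delta^\ell\le\delta$. Suppose that an estimate from one batch has expected absolute error at most $\beta$. By Markov's inequality, for $x\ge1$ the median has error above $x\beta$ with probability at most $2^\ell x^{-\ell/2}$. So the expected maximum error over the $q$ runs is at most
\[
\beta\Big(16+\int_{16}^\infty q\,2^\ell x^{-\ell/2}\,dx\Big)\le17\beta .
\]
A call can fail in some run only if a point of its grid lies within this maximum error of the true value. This has probability at most $34\beta/\Delta$, where $\Delta$ is the spacing of the grid. Hence the proof of Lemma~\ref{lem:consistent} applies to all $q$ runs at once, with every risk multiplied by $34$.

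For the running time, Step~2 is the usual dynamic program over rounded profits, capped at $v$. Its table has $O(v/(\gamma\eta))=\operatorname{poly}(N/\delta)$ entries per sampled item. The tie-breaking rule is additive, and two sets are compared by finding the largest index on which they differ. Apart from this, a run handles $O(N^4)$ cells and computes $O(\log^2N)$ estimates. Each estimate needs only sums and $O(N)$ greedy computations on the samples.
\end{proof}

\subsection{Very Small Failure Probabilities}
When $\delta$ is very small, we use weighted samples only to list all items above a fixed profit. All estimates come from point queries chosen by the seed, and so are identical across runs.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
If $n\le1/(\gamma\eps)$, read the whole instance. Otherwise let $\tau=\sqrt{\gamma\eps/n}\le\eps$, and redefine $m=\lceil3\ln(5n/\delta)/\tau\rceil$. The algorithm draws $m$ weighted samples. They contain all of $H=\{i:p_i>\tau\}$, except with probability $ne^{-m\tau}\le\delta/5$. It also looks up $m$ independent uniform indices $i_1,\dots,i_m$, taken from the seed.

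Sort the items with $0<p_i\le\tau$ by price, breaking ties by index. For a prefix $P$ of this order, let $\rho(P)$ be its largest price, with $\rho(\emptyset)=0$, and let
\[
\tilde p(P)=\frac nm\sum_{l:\,i_l\in P}p_{i_l},\qquad \tilde w(P)=\frac nm\sum_{l:\,i_l\in P}w_{i_l},\qquad e(P)=\gamma\,p(P)+\eps .
\]
Both $\tilde p(P)$ and, when $\rho(P)>0$, $\tilde w(P)/\rho(P)$ are averages of $m$ independent variables in $[0,n\tau]$ with mean at most $p(P)$. By Bernstein's inequality, each deviates from its mean by more than $e(P)$ with probability at most $2\exp(-3m\gamma\eps/(8n\tau))\le2\delta/(5n)$. So, except with probability $4\delta/5$ over the seed, every prefix satisfies
\begin{equation}\label{eq:prefix}
|\tilde p(P)-p(P)|\le e(P),\qquad|\tilde w(P)-w(P)|\le\rho(P)\,e(P).
\end{equation}
Assume this, and put $W(P)=\tilde w(P)+2\rho(P)(\gamma\tilde p(P)+\eps)$. Since $\gamma\le1/2$, we have $e(P)\le2(\gamma\tilde p(P)+\eps)\le3e(P)$. Therefore
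\begin{equation}\label{eq:W}
w(P)\le W(P)\le w(P)+4\rho(P)\,e(P).
\end{equation}

Call a prefix \emph{visible} if it is empty or ends at one of $i_1,\dots,i_m$. For a visible prefix $P$, the algorithm can compute $\tilde p(P)$ and $W(P)$, and can test whether the queried item lies in $P$. For each visible $P$ with $W(P)\le K$, it computes a set $T_P\subseteq H$ of weight at most $K-W(P)$ whose profit is within $\eps$ of the best possible, using the deterministic approximation scheme of~\cite{IK75}. It answers according to the first set $C=T_P\cup P$ that maximizes the \emph{score} $p(T_P)+\tilde p(P)$. This set depends only on $I$ and the seed, every run that finds all of $H$ computes it, and it is feasible by~\eqref{eq:W}.

It remains to bound $p(C)$. Let $e^*=\gamma\,\OPT+\eps\ge\tau$, so that $e(P)\le e^*$ for every feasible prefix $P$. Split an optimal solution into $T^*\subseteq H$ and the rest $S^*$. Let $P^*$ be the longest prefix of weight at most $K-w(T^*)$. By the optimality of the greedy fractional solution, $p(P^*)\ge p(S^*)-\tau$. Let $P'$ be the longest prefix with $p(P')\le p(P^*)-4e^*$, or $\emptyset$ if there is none. Then $p(P')\ge p(S^*)-6e^*$. Let $P$ be the longest visible prefix contained in $P'$. By~\eqref{eq:prefix},
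\[
\tilde p(P)=\tilde p(P')\ge p(S^*)-7e^* .
\]
If $P$ is empty, then $W(P)=0$. Otherwise $P^*\setminus P$ has profit at least $4e^*$ and prices at least $\rho(P)$, so \eqref{eq:W} gives $W(P)\le w(P^*)$. In both cases $w(T^*)\le K-W(P)$, and thus $p(T_P)\ge p(T^*)-\eps$. The best score is therefore at least $\OPT-8e^*$. A last application of \eqref{eq:prefix} gives $p(C)\ge\OPT-9e^*$.
\end{proof}

\section{Discussion and Future Work}
Our bounds match up to constant factors when $n\ge Q/\delta^4$ and when $n\le Q$, and hence for all $n$ when $\delta$ is constant. Between these two ranges a factor $O(\log\frac1{\eps\delta})$ remains, which we have not closed.

The additive error cannot be dropped: letting $\eps\to0$ in Theorem~\ref{thm:lb} shows that a purely multiplicative $1/2$-approximation needs $\Omega(n)$ probes, even with weighted sampling. On the other hand, if $\OPT\ge v_0$ is promised, then Theorem~\ref{thm:main} with $\eps=\gamma v_0$ gives a $(1-2\gamma)$-approximation from $O(1/(\gamma^2\delta^2v_0))$ samples.

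Finally, Algorithm~\ref{alg:trisect} relies on the small items having a single greedy order. It would be interesting to find the optimal query complexity when there are several knapsack constraints, where no such order exists.

\end{document}
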